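# Tight Chain Partitions: Jump Number in Dimension Two and Mutual Exclusion Scheduling of Intervals

Claude

*Autonomous unpublished manuscript*

**Abstract.** A partial order can be split into the fewest chains in polynomial time. We consider two classical restrictions of this task. In Jump Number (JN), the chains must concatenate to a linear extension. The complexity of JN on two-dimensional orders has been open since the 1980s, with hardness known only for a weighted variant. We prove that JN is NP-complete on these orders, even if one only asks whether the lower bound given by the width is attained. In $h$-Bounded Chain Partition ($h$-BCP), every chain has at most $h$ elements. On interval orders, this is mutual exclusion scheduling of interval graphs on $h$ machines, known to be polynomial for $h\le2$ and NP-complete for $h\ge4$. We prove that the remaining case $h=3$ is NP-complete. Both reductions use a counting argument in the style of Fernau et al. for path partitions: the number of paths is so tight that it dictates their shape.

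## 1 Introduction

A chain of a partial order is a directed path in the corresponding transitive directed acyclic graph (DAG). Chain partitions are therefore path partitions. By Dilworth's theorem [10], the least number of chains in a partition equals the *width*, the largest size of an antichain. An optimal partition can be found by bipartite matching [13]. Scheduling applications impose further conditions on the chains, and we study two of them.

In the first, one machine processes jobs subject to precedence constraints. A setup is needed whenever two consecutive jobs are incomparable. The least number of setups is the *jump number* of the order. Computing it is NP-hard [20], even for chordal bipartite orders [19] and for interval orders [18]. It is polynomial for N-free orders [21] and for orders of bounded width [8].

The case of two-dimensional orders, which are the orders given by permutations, has been open since the 1980s; see [6, 7, 22]. Steiner and Stewart [23] solved it for height two, and Soto and Telha [22] extended their result to two-directional orthogonal ray graphs. Ceroi [7] proved that a weighted variant is NP-complete in dimension two. To our knowledge, this is the strongest earlier hardness result for the class.

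In the second application, *mutual exclusion scheduling* [1], unit jobs run on $h$ machines, and jobs that are adjacent in a conflict graph may not run together. One thus colors the graph using each color at most $h$ times. For an interval graph, the color classes are the chains of an interval order. The case $h=2$ is a matching problem. Bodlaender and Jansen [3] proved NP-completeness on interval graphs for every $h\ge4$. As far as we know, the case $h=3$ has been open since their paper; see also [14].

**Further related work.** Bouchitté and Habib [5] showed that, for general orders, it is NP-complete to decide whether the jump number equals the width minus one. Orders with this property are called *Dilworth orders*. Lonc [17] proved that 3-BCP is NP-complete on general orders. Jansen [16] proved that $h$-BCP is NP-complete in dimension two for $h\ge6$.

Our starting point is the work of Fernau, Foucaud, Mann, Padariya and Rao [12] on partitions into shortest and induced paths. They exploit a count without slack in three ways:

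- the number of vertices forces every path to have exactly three vertices [12, Section 3];
- the number of paths equals the number of unavoidable starting points, which gives each path a known role [12, Section 4];
- lower bounds on the path lengths add up to the available total, so each bound is attained [12, Section 5].

| input | unrestricted chains | JN | 3-BCP | $h$-BCP, $h\ge4$ |
|---|---|---|---|---|
| all orders | P [13] | NP-c. [20] | NP-c. [17] | NP-c. [3] |
| interval orders | P | NP-c. [18] | **NP-c.** | NP-c. [3] |
| two-dimensional orders | P | **NP-c.** | open | NP-c. for $h\ge6$ [16] |

*Table 1: Complexity of chain partition problems. NP-c. stands for NP-complete. The bold entries are proved here.*

**Our contribution.** We prove the two bold entries of Table 1. The constructions of [12] can place arcs freely, whereas our DAGs are transitive and must come from points or intervals. They therefore contain many unwanted paths, and we use the tight count to exclude these.

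For JN, we allow exactly one chain for each element of a fixed antichain. A solution is then determined by a ranking of that antichain, and we encode a planar formula in the rises and falls of the ranking. For 3-BCP, we first determine the shape of each chain, and then add up one inequality per chain to find that all of them are equalities.

Some other ingredients also have precedents. The description of two-dimensional orders by interval containment goes back to Dushnik and Miller [11]. Reductions from planar problems to related rectangle problems appear in [7, 9]. Numerical matching was already used for interval graphs in [3].

**Organization of the paper.** Section 2 defines the problems and states the two hardness results that we reduce from. Section 3 treats JN and Section 4 treats 3-BCP. They can be read independently. Section 5 lists open questions.

## 2 Definitions

All orders are finite, and $[n]=\{1,\dots,n\}$. A *chain* is a set of pairwise comparable elements, and an *antichain* is a set of pairwise incomparable elements. A *linear extension* lists the elements so that $x$ comes before $y$ whenever $x<y$. A *jump* is a pair of consecutive, incomparable elements in this list.

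> **Jump Number** (JN)
> *Input:* An order $P$ and an integer $k$.
> *Problem:* Does $P$ have a linear extension with at most $k$ jumps?

> **$h$-Bounded Chain Partition** ($h$-BCP)
> *Input:* An order $P$ and an integer $k$.
> *Problem:* Can $P$ be partitioned into at most $k$ chains, each with at most $h$ elements?

Both problems belong to NP. A partition into chains $C_1,\dots,C_k$ is *ordered* if $x<y$, $x\in C_i$ and $y\in C_j$ imply $i\le j$.

**Remark 2.1.** We use two elementary facts.

1. There is a linear extension with at most $k-1$ jumps if and only if there is an ordered partition into at most $k$ chains. In one direction, cut the extension at its jumps. In the other, concatenate the chains.
2. If $A$ is an antichain and the order is partitioned into at most $|A|$ chains, then there are exactly $|A|$ chains, each containing exactly one element of $A$.

### 2.1 Classes of orders

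An order is *two-dimensional* if it is isomorphic to a set of points in $\mathbb R^2$, where $(x,y)\le(x',y')$ means $x\le x'$ and $y\le y'$.

An *interval order* is given by a family of open real intervals, with repetitions allowed. Here $I<J$ means that the right end of $I$ is at most the left end of $J$. Its chains are the sets of pairwise disjoint intervals. For background on both classes, see [4].

### 2.2 Source problems

The following problem is NP-complete, as shown by de Berg and Khosravi [2].

> **Planar Monotone 3-SAT**
> *Input:* A CNF formula in which each clause has at most three literals, either all positive or all negative, together with a crossing-free drawing of the following kind. The variables are rectangles on a horizontal line. The positive clauses are rectangles on one side of the line, and the negative clauses are rectangles on the other. Each occurrence is a vertical segment joining its variable to its clause.
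> *Problem:* Is the formula satisfiable?

The next problem is also NP-complete [15, Problem SP17].

> **Numerical Matching with Target Sums** (NMTS)
> *Input:* Positive integers $a_1,\dots,a_n$ and $c_1,\dots,c_n$, and positive integer targets $b_1,\dots,b_n$.
> *Problem:* Is there a permutation $\pi$ of $[n]$ such that the sums $a_{\pi(j)}+c_j$, for $j\in[n]$, form the multiset of targets?

## 3 NP-hardness of JN on two-dimensional orders

This section proves our main result.

**Theorem 3.1.** *JN is NP-complete on two-dimensional orders. This holds even if the input includes an antichain $A$ and $k=|A|-1$.*

We first put planar formulas into a layered form, and then translate that form into points.

### 3.1 Layered networks

A *gate* has a list of input bits and a list of output bits. Either list may be empty. There are two kinds of gates.

- A *clause gate* is violated if all its inputs are 1 and all its outputs are 0.
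- A *junction* is violated if some input is 1 and some output is 0.

A junction with one input and one output is called a *wire*.

A *layered network* has pairwise disjoint lists of bits $R_0,\dots,R_m$, called *rows*, where $R_0$ and $R_m$ are empty. For $0\le i<m$, it has a list of gates, called *layer $i$*. Concatenating the inputs of the gates of layer $i$ gives $R_i$, and concatenating their outputs gives $R_{i+1}$. The network is *satisfiable* if some assignment of values to its bits violates no gate.

**Lemma 3.2.** *Satisfiability of layered networks is NP-hard.*

*Proof.* Take an instance of Planar Monotone 3-SAT, and read its positive occurrences from left to right. They are grouped by variable, in the order of the variables on the line. As the drawing has no crossing, no two clauses alternate in the pattern $C,C',C,C'$.

Consider any nonempty set of positive clauses, and ignore the occurrences of all other clauses. Choose a clause $C$ of the set whose first and last occurrences are closest together. If another clause had an occurrence between two successive occurrences of $C$, it would have all its occurrences there, contrary to the choice of $C$. So the occurrences of $C$ are consecutive.

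By repeatedly removing such a clause, we number the positive clauses $C_1,\dots,C_r$ so that the occurrences of $C_i$ are consecutive among those of $C_1,\dots,C_i$. We number the negative clauses $C'_1,\dots,C'_{r'}$ in the same way.

**Construction:** Let $m=r+r'+1$. For $0\le i\le r$, row $R_i$ has one bit for each occurrence in $C_1,\dots,C_i$. For $0\le j\le r'$, row $R_{m-j}$ has one bit for each occurrence in $C'_1,\dots,C'_j$. All rows are ordered from left to right. The layers are as follows.

- For $i\in[r]$, layer $i-1$ has a clause gate without inputs, whose outputs are the occurrences of $C_i$. Every other occurrence is passed on by a wire.
- Layer $r$ has one junction for each variable. Its inputs are the positive occurrences of the variable, and its outputs are the negative ones.
- For $j\in[r']$, layer $m-j$ has a clause gate without outputs, whose inputs are the occurrences of $C'_j$. Every other occurrence is passed on by a wire.

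By the choice of the numberings, this is a layered network.

If the formula is satisfiable, give each bit the value of its variable. Then no gate is violated.

Conversely, take a satisfying assignment of the network. Set a variable to true exactly if its junction in layer $r$ has an input equal to 1. The gate of a positive clause has an output equal to 1. The wires carry this value to layer $r$, so the clause is satisfied. If all variables of a negative clause were true, their junctions and the subsequent wires would force all inputs of its gate to be 1. This would violate the gate. Hence the formula is satisfied. □

### 3.2 From networks to orders

*Proof of Theorem 3.1.* We reduce from the problem of Lemma 3.2. Let the given network have $N$ gates, and put $\varepsilon=1/(2N+1)$.

**Overview of the construction:** The antichain $A$ is a set of consecutive integers, consisting of 0 and one integer per bit. The rows are placed alternately to the left and to the right of 0, moving outwards. Each gate is represented by intervals around 0. In the order, the intervals of odd layers lie above the integers they contain, and those of even layers lie below them.

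**Construction details:** Concatenate the odd rows $R_1,R_3,\dots$ and identify their bits, in this order, with $-1,-2,\dots$. Likewise, identify the bits of $R_2,R_4,\dots$ with $1,2,\dots$. Let $A$ consist of these integers and 0.

The gates of odd layers are *upper gates*. Their inputs are negative and their outputs are positive. The gates of even layers are *lower gates*. Their inputs are positive and their outputs are negative. Since $R_0$ and $R_m$ are empty, every bit belongs to exactly one upper gate and exactly one lower gate.

List the upper gates layer by layer, keeping the order within each layer. List the lower gates in the same manner. Consider the $g$-th gate of either list. The bits of the earlier gates in that list, together with 0, are the integers of an interval $[c,d]$, which we call the *core* of the gate. For some $p,q\ge0$, the gate's own bits are
$$c-1,\dots,c-p\qquad\text{and}\qquad d+1,\dots,d+q.$$
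We call these its *left side* and its *right side*.

For a junction, create the intervals
$$I(\alpha,\beta)=[\,c-\alpha-2g\varepsilon,\ d+\beta+2g\varepsilon\,]\qquad(\alpha=0,\dots,p,\ \ \beta=0,\dots,q).$$
For a clause gate, create the two intervals
$$I_L=[\,c-p-2g\varepsilon,\ d+(2g-1)\varepsilon\,],\qquad I_R=[\,c-(2g-1)\varepsilon,\ d+q+2g\varepsilon\,].$$
An interval is *upper* or *lower* according to its gate. Two intervals are *nested* if one contains the other.

Since $0<(2g-1)\varepsilon<2g\varepsilon<1$, the terms involving $\varepsilon$ add no integers to an interval. They ensure the following properties.

- Every interval has 0 in its interior.
- Intervals of different gates in the same list are distinct and nested.
- The two intervals of a clause gate are not nested, even if $p=0$ or $q=0$.

The order $P$ consists of the points
$$(a,-a)\ \text{ for } a\in A,\qquad (r,-l)\ \text{ for each upper } [l,r],\qquad (l,-r)\ \text{ for each lower } [l,r].$$
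It is two-dimensional and can be computed in polynomial time. We identify each point with its integer or interval. The set $A$ is an antichain. For $a\in A$, upper intervals $I,I'$ and lower intervals $J,J'$, comparing coordinates gives
$$a<I\iff a\in I,\qquad I<I'\iff I\subsetneq I',$$
$$J<a\iff a\in J,\qquad J<J'\iff J\supsetneq J'.$$
The only other relations are $J<I$, which hold for all lower $J$ and upper $I$. We set $k=|A|-1$.

Let $t\colon A\to\mathbb Z$ be injective. The *peak* of an interval is its integer with the largest value of $t$, and its *pit* is its integer with the smallest value. Call $t$ *good* if any two upper intervals with the same peak are nested, and any two lower intervals with the same pit are nested.

**Claim 3.3.** *$P$ has a linear extension with at most $|A|-1$ jumps if and only if there is a good function.*

*Proof.* Suppose that such an extension exists. By Remark 2.1, there is an ordered chain partition in which every chain contains exactly one element of $A$. Let $t(a)$ be the index of the chain containing $a$.

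If an upper interval $I$ belongs to the chain of $a$, then $a\in I$. Every integer $a'\in I$ satisfies $a'<I$, and hence $t(a')\le t(a)$. So $a$ is the peak of $I$. Upper intervals with the same peak therefore lie in the same chain, and are nested. Dually, each lower interval lies in the chain of its pit. Thus $t$ is good.

Conversely, let $t$ be good. For $a\in A$, let $C_a$ consist of $a$, the upper intervals with peak $a$, and the lower intervals with pit $a$. As $t$ is good, each $C_a$ is a chain. Arrange these chains by increasing $t(a)$.

An upper interval is thus placed according to the maximum of $t$ on it, and a lower interval according to the minimum. Enlarging an interval cannot decrease its maximum or increase its minimum. So the four displayed types of relations are respected. The relations $J<I$ are respected because $J<0<I$. Hence the partition is ordered, and Remark 2.1 applies. ◇

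To pass between functions and assignments, we label each bit as *rising* or *falling*, using this dictionary:

| | rising | falling |
|---|---|---|
| negative bit | value 0 | value 1 |
| positive bit | value 1 | value 0 |

For an upper gate, an input equal to 1 and an output equal to 0 are both falling. For a lower gate, both are rising. An assignment therefore satisfies the network exactly if the following conditions hold.

- **(U)** Each upper clause gate has a rising bit. Each upper junction has a side, possibly empty, all of whose bits are rising.
- **(L)** Each lower clause gate has a falling bit. Each lower junction has a side, possibly empty, all of whose bits are falling.

**Claim 3.4.** *If there is a good function, then the network is satisfiable.*

*Proof.* Let $t$ be good. For a bit $a$, let $a^\circ$ be the neighboring integer in the direction of 0. Label $a$ as rising if $t(a)>t(a^\circ)$, and as falling otherwise. An interval that contains 0 and $a$ also contains $a^\circ$. Hence a falling bit is never a peak, and a rising bit is never a pit.

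Suppose that all bits of an upper clause gate are falling. Then $I_L$ and $I_R$ both have the same peak as the core. They are not nested, a contradiction.

Suppose that an upper junction has falling bits $c-\alpha$ and $d+\beta$, with $\alpha,\beta\ge1$. Each of $I(\alpha,\beta-1)$ and $I(\alpha-1,\beta)$ adds one falling bit to $I(\alpha-1,\beta-1)$. So these two intervals have the same peak. They are not nested, again a contradiction.

This proves (U). The same argument with pits and rising bits proves (L). ◇

**Claim 3.5.** *If the network is satisfiable, then there is a good function.*

*Proof.* Take a labeling that satisfies (U) and (L), and set $t(0)=0$.

Give the rising bits the values $1,2,3,\dots$, going through the upper gates in their listed order. Within a clause gate, use any order. Within a junction, choose a side all of whose bits are rising, and call it the *full side*. Number the rising bits of the other side first, and then number the full side from the core outwards.

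Give the falling bits the values $-1,-2,-3,\dots$ by the same procedure, using the lower gates and (L). This defines an injective function $t$ on $A$.

We check the condition on upper intervals. Intervals of different gates are nested, so it suffices to consider one gate. Each of its rising bits has a larger value than every integer in its core.

Suppose that the gate is a clause gate. By (U), it has a rising bit, say on its left side. Then the peak of $I_L$ is on the left side, which is disjoint from $I_R$. So the two peaks differ. A rising bit on the right side is treated symmetrically.

Suppose that the gate is a junction, and say that its left side is the full side. For $\alpha\ge1$, the peak of $I(\alpha,\beta)$ is $c-\alpha$. For $\alpha=0$, the peak is at least $c$. Two intervals with the same peak thus have the same $\alpha$, and are nested. If the right side is the full side, the same reasoning shows that they have the same $\beta$.

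Applying this argument to $-t$ and the lower gates proves the condition on lower intervals. ◇

By Claims 3.3–3.5, $(P,k)$ is a Yes-instance of JN exactly if the network is satisfiable. □

The theorem also carries the result of Bouchitté and Habib [5] over to dimension two.

**Corollary 3.6.** *It is NP-complete to decide whether a two-dimensional order is a Dilworth order.*

*Proof.* The width $w$ can be computed in polynomial time [13], so the problem is in NP. Take an instance $(P,|A|-1)$ from Theorem 3.1. If $w=|A|$, output $P$. Otherwise $w>|A|$, and we have a No-instance. In that case, output the order with two incomparable elements below two other incomparable elements. It is two-dimensional, and both its width and its jump number are 2. □

## 4 NP-hardness of 3-BCP on interval orders

We now turn to chains of bounded size. Our gadget is a chain of four intervals whose two middle members are forced to stay together. They must take one of the two end members, which leaves the other end member for a different chain.

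**Theorem 4.1.** *3-BCP is NP-complete on interval orders, even if the order has exactly $3k$ elements.*

*Proof.* We reduce from NMTS. We may assume that
$$\sum_{i=1}^n a_i+\sum_{j=1}^n c_j=\sum_{j=1}^n b_j,$$
since otherwise there is no solution. Let $W$ be an integer larger than all input numbers, and let $H=(n+1)W$.

**Construction:** An *option* is a pair $\tau=(j,a)$, where $j\in[n]$ and $a$ is one of the distinct values among $a_1,\dots,a_n$. Let $T$ be the number of options. For $\tau=(j,a)$, write
$$j_\tau=j,\qquad a_\tau=a,\qquad b_\tau=a+c_j,\qquad s_\tau=(j+1)W-a.$$
Then $j_\tau W<s_\tau<(j_\tau+1)W$, and the numbers $s_\tau$ are pairwise distinct. Also choose pairwise distinct numbers $z_\tau\in(0,1)$, for instance multiples of $1/(T+1)$.

Let $J$ be the multiset of all $j_\tau$, with one copy of each of $1,\dots,n$ removed. Let $B$ be the multiset of all $b_\tau$, with the targets $b_1,\dots,b_n$ removed. If the targets cannot all be removed, the NMTS instance has no solution, and we output a fixed No-instance. Otherwise, $|J|=|B|=T-n$.

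We create the following open intervals, where $\infty$ stands for a sufficiently large number.

- For each option $\tau$, the four intervals
$$e_\tau=(-H-a_\tau,\,-s_\tau),\quad m_\tau=(-s_\tau,\,z_\tau),\quad m'_\tau=(z_\tau,\,s_\tau),\quad e'_\tau=(s_\tau,\,H+b_\tau).$$
- A *left ray* $(-\infty,-H-a_i)$ for each $i\in[n]$.
- A *right ray* $(H+b,\infty)$ for each $b\in B$.
- The *long intervals* $(-jW,\infty)$ for $j\in[n]$, and $(-\infty,jW)$ for $j\in J$.

Elements of $B$ and $J$ are counted with multiplicity. There are $T$ rays and $T$ long intervals, and hence $6T$ intervals in all. We set $k=2T$. The construction takes polynomial time.

**Claim 4.2.** *If the NMTS instance has a solution, then the intervals can be partitioned into $2T$ chains of size three.*

*Proof.* Given a solution $\pi$, let $S=\{(j,a_{\pi(j)}):j\in[n]\}$. For $\tau\in S$, take the chains
$$(-\infty,-H-a_\tau)<e_\tau<(-j_\tau W,\infty)\qquad\text{and}\qquad m_\tau<m'_\tau<e'_\tau.$$
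For $\tau\notin S$, take
$$e_\tau<m_\tau<m'_\tau\qquad\text{and}\qquad(-\infty,j_\tau W)<e'_\tau<(H+b_\tau,\infty).$$
By the definitions of $J$ and $B$, each interval is used exactly once. ◇

For the converse, fix a partition into at most $2T$ chains of size at most three. As there are $6T$ intervals, it has exactly $2T$ chains, all of size three.

**Claim 4.3.** *Every chain of the partition has one of the following forms:*

1. $(-\infty,-H-a_i)<e_\tau<(-jW,\infty)$;
2. $(-\infty,jW)<e'_\tau<(H+b,\infty)$;
3. $e_\tau<m_\sigma<m'_\sigma$ *or* $m_\sigma<m'_\sigma<e'_\tau$.

*Proof.* Let $x\in[0,1]$ differ from all $z_\tau$. The intervals containing $x$ are the $T$ long intervals and one of $m_\tau,m'_\tau$ for each $\tau$. They form an antichain of size $2T$. By Remark 2.1, every chain has exactly one member containing $x$.

Fix an option $\sigma$, and choose $x\in(z_\sigma,1)$ so that no $z_\tau$ lies in $(z_\sigma,x]$. In the chain of $m_\sigma$, the member containing $x$ must begin in $[z_\sigma,x)$. Only $m'_\sigma$ does so.

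Thus $T$ chains contain one pair $m_\sigma,m'_\sigma$ each, and the other $T$ chains contain one long interval each. Their remaining members are rays or intervals of the form $e_\tau$ or $e'_\tau$.

In a chain containing $(-jW,\infty)$, the other two members lie to its left. Any two left rays intersect, and all $e_\tau$ contain $-H$. So the chain has form 1. There are $n$ such chains, and they use all left rays.

Symmetrically, the $T-n$ chains containing an interval $(-\infty,jW)$ have form 2, and they use all right rays. No ray remains for the pairs, so their chains have form 3. ◇

**Claim 4.4.** *The partition yields a solution of the NMTS instance.*

*Proof.* By Claim 4.3, every chain contains exactly one interval $e_\tau$ or $e'_\tau$. Define the *weight* of the chain to be $s_\tau$. With $\Sigma=\sum_\tau s_\tau$, the total weight is exactly $2\Sigma$. Put
$$Q=\sum_{j=1}^n(j+1)W-\sum_{i=1}^n a_i=\sum_{j=1}^n\bigl((j+1)W+c_j\bigr)-\sum_{j=1}^n b_j.$$
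We bound the weight of each chain from below.

*Form 1.* Disjointness gives $a_\tau\le a_i$ and $s_\tau\ge jW$, and the latter implies $j_\tau\ge j$. Hence
$$s_\tau\ge(j+1)W-a_i,\tag{1}$$
with equality only if $j_\tau=j$ and $a_\tau=a_i$. Every $i\in[n]$ and every $j\in[n]$ occurs once, so the right-hand sides sum to $Q$.

*Form 2.* Here $b_\tau\le b$ and $j_\tau\ge j$. The expression $(j+1)W+c_j$ is strictly increasing in $j$, because all $c_j$ lie strictly between 0 and $W$. Hence
$$s_\tau=(j_\tau+1)W+c_{j_\tau}-b_\tau\ \ge\ (j+1)W+c_j-b,\tag{2}$$
with equality only if $j_\tau=j$ and $b_\tau=b$. As $j$ runs through $J$ and $b$ runs through $B$, the right-hand sides sum to $\Sigma-Q$.

*Form 3.* Disjointness gives
$$s_\tau\ge s_\sigma,\tag{3}$$
with equality only if $\tau=\sigma$. The right-hand sides sum to $\Sigma$.

The lower bounds add up to $Q+(\Sigma-Q)+\Sigma=2\Sigma$, which is the total weight. So every instance of (1), (2) and (3) is an equality.

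By equality in (3), each pair $m_\tau,m'_\tau$ is completed by $e_\tau$ or by $e'_\tau$. Let $S$ be the set of options for which it is completed by $e'_\tau$. The chains of form 1 then contain exactly the intervals $e_\tau$ with $\tau\in S$. The chains of form 2 contain exactly the intervals $e'_\tau$ with $\tau\notin S$.

By equality in (1), $S=\{(j,a_{\pi(j)}):j\in[n]\}$ for a permutation $\pi$. By equality in (2), the values $b_\tau$ with $\tau\notin S$ form the multiset $B$. The remaining values $a_{\pi(j)}+c_j$ therefore form the multiset of targets. ◇

Claims 4.2 and 4.4 prove the theorem. □

Together with matching for $h\le2$ and the NP-completeness for $h\ge4$ from [3], this completes the classification for interval graphs.

**Corollary 4.5.** *Mutual exclusion scheduling of interval graphs on $h$ machines is polynomial for $h\le2$ and NP-complete for every fixed $h\ge3$.*

Chains of size three are the triangles in the complement of the interval graph. Theorem 4.1 thus also gives the following.

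**Corollary 4.6.** *Partition into Triangles is NP-complete on complements of interval graphs.*

## 5 Conclusions

We have shown that JN is NP-complete on two-dimensional orders and that 3-BCP is NP-complete on interval orders. In both cases, it is already hard to decide whether the number of chains given by Dilworth's theorem suffices.

The orders of Section 3 have unbounded height, whereas height two is polynomial [23]. Is JN polynomial on two-dimensional orders of every fixed height?

Our reduction gives no constant-factor gap. Does JN have a polynomial-time approximation scheme in dimension two?

Finally, we have not determined the complexity of $h$-BCP on two-dimensional orders for $h\in\{3,4,5\}$. These are the remaining open cases of Table 1.
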